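\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\mods}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Wfrak}{\mathfrak{W}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
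\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[$\tau$-cluster morphism categories and restriction of scalars]
{\texorpdfstring{$\tau$}{tau}-cluster morphism categories and restriction of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a finite-dimensional algebra $\Lambda$ over a field $k$ and an extension $K:k$. B{\o}rve and Kaipel proved that scalar extension induces a faithful functor $\Wfrak(\Lambda)\to\Wfrak(\Lambda\otimes_kK)$ of $\tau$-cluster morphism categories, provided that $K:k$ is MacLane separable. We give a short and elementary proof, valid for every field extension. It restricts scalars back to $\Lambda$ and exhausts the resulting modules by finite-dimensional submodules. In an appendix, we deduce that $\Wfrak(\Lambda)$ maps faithfully to a group over any base field.
\end{abstract}

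\maketitle

\section{Introduction}

Throughout, $\Lambda$ is a finite-dimensional algebra over a field $k$, and $\Lambda_K\coloneqq\Lambda\otimes_kK$ is its scalar extension along a field extension $K:k$. Jensen and Lenzing \cite{JL82} compared the homological dimensions and representation types of the two algebras, and Kasjan \cite{Kas00} compared their Auslander--Reiten theories. For $\tau$-tilting theory \cite{AIR14}, the comparison appears in \cite[\S6]{DIJ19} and was carried out systematically by B{\o}rve and Kaipel \cite{BK25}. This note gives a simpler proof of their main theorem.

\subsection{The \texorpdfstring{$\tau$}{tau}-cluster morphism category}

The $\tau$-cluster morphism category $\Wfrak(\Lambda)$ of \cite{IT17,BM21,BH23} records the $\tau$-perpendicular subcategories of $\mods\Lambda$ and the reductions between them. A \emph{faithful group functor} is a faithful functor to a group, seen as a category with one object. Its existence is one of Igusa's conditions which together ensure that the classifying space of $\Wfrak(\Lambda)$ is a $K(\pi,1)$ space \cite{Igu14}.

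\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
For every field extension $K:k$, scalar extension of $\tau$-rigid pairs induces a functor $\Wfrak(\Lambda)\to\Wfrak(\Lambda_K)$ which is faithful and injective on objects. In particular, a faithful group functor for $\Wfrak(\Lambda_K)$ yields one for $\Wfrak(\Lambda)$.
\end{theorem}

When $K:k$ is MacLane separable, this is the faithful functor of \cite[Thm.~1.4]{BK25}. The proof there lifts support $\tau$-tilting pairs and their Bongartz and co-Bongartz completions. It then uses the brick labelling of the lattice of torsion classes to encode objects and morphisms by left-finite and right-finite semibricks, and lifts these too. Separability is needed in the last step, to make radicals and socles commute with scalar extension.

A second construction is given in \cite[\S4]{BK26}, again presented for MacLane separable extensions and drawing on \cite{BK25}. It obtains the functor from a morphism of partitioned $g$-vector fans. For this, $\Wfrak(\Lambda)$ is first redescribed through a bijection between $\tau$-perpendicular subcategories and thick subcategories generated by presilting objects. The general results of \cite{BK26} do not involve separability and may well reach the inseparable case too, so our main point is the simplicity of the proof.

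We go from $\Lambda_K$ down to $\Lambda$. All identifications made in the definition of $\Wfrak(\Lambda)$ amount to inclusions between classes $\calT\cap\calF$, where $\calT$ is defined by the surjectivity of a linear map and $\calF$ by the injectivity of another. Restriction of scalars does not change these maps. The only obstacle is that the restricted module may be infinite-dimensional, and Lemma~\ref{lem:union} removes it in a few lines. Beyond the definition of $\Wfrak(\Lambda)$, we use only textbook module theory. No result of \cite{BK25} or \cite{BK26} is assumed, and no bricks, fans, thick subcategories or support $\tau$-tilting pairs occur in the argument.

The tools themselves are known. Describing $\tau$-rigidity through projective presentations is standard \cite{AIR14,DF15}, and it was extended to infinite-dimensional modules in \cite{AMV16}. Direct limit closures of torsion classes go back to \cite{CB94}. Lemma~\ref{lem:union} can be deduced from the Bongartz completion \cite{Bon81,AIR14,AMV16}; our proof of it is Bongartz's construction, performed inside a given module.

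\subsection{Faithful group functors}

Hanson and Igusa \cite{HI21} conjectured that $\Wfrak(\Lambda)$ has a faithful group functor when $\Lambda$ is $\tau$-tilting finite, and \cite{BK25} states the conjecture for all $\Lambda$. It was proved over finite fields by Hanson \cite[App.~A]{BK25}, and over algebraically closed fields by B{\o}rve \cite{Bor26}, who uses Hall algebras of stack functions. The separable case of Theorem~\ref{thm:intro} then gives all perfect fields. Treffinger \cite[\S6]{Tre26} independently constructs such functors in the setting of Artin algebras, covering in particular the $\tau$-tilting finite ones.

\begin{theorem}[Theorem~\ref{thm:group}]
Over any field $k$, the category $\Wfrak(\Lambda)$ has a faithful group functor.
\end{theorem}

This follows at once from \cite{Bor26} and Theorem~\ref{thm:intro} applied to $\overline{k}:k$. Appendix~\ref{app} gives a proof without stacks, by extending scalars to an ultraproduct of finite fields instead. The proof of Theorem~\ref{thm:intro} does not depend on the appendix.

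\section{Preliminaries on projective presentations}

We write $\Mod\Lambda$ for the category of all right $\Lambda$-modules, $\mods\Lambda$ for the finite-dimensional ones and $\proj\Lambda$ for the projectives in $\mods\Lambda$. The $\Hom$-orthogonals $M^\perp$ and ${}^\perp M$ are taken in $\mods\Lambda$, and $\Fac M$ consists of the quotients of the modules $M^n$. The extension $K:k$ is arbitrary, and a subscript $K$ denotes $-\otimes_kK$. Modules in $\mods\Lambda_K$ are finite-dimensional over $K$, so their restrictions $Y|_\Lambda$ in general lie only in $\Mod\Lambda$.

\begin{definition}
Given a morphism $\sigma\colon P^1\to P^0$ in $\proj\Lambda$, define functors $E^0_\sigma$ and $E^1_\sigma$ on $\Mod\Lambda$ by the exact sequence
\[
0\to E^0_\sigma(X)\to\Hom_\Lambda(P^0,X)\xrightarrow{-\circ\sigma}\Hom_\Lambda(P^1,X)\to E^1_\sigma(X)\to0,
\]
and put
\[
\calT_\sigma\coloneqq\{X\in\mods\Lambda:E^1_\sigma(X)=0\},\qquad
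\calF_\sigma\coloneqq\{X\in\mods\Lambda:E^0_\sigma(X)=0\}.
\]
\end{definition}

By the Snake Lemma, $E^0_\sigma$ is left exact and $E^1_\sigma$ is right exact. Thus $\calT_\sigma$ is a torsion class and $\calF_\sigma$ is a torsion-free class. Both functors commute with direct sums and directed unions, since the functors $\Hom_\Lambda(P^i,-)$ do, and direct sums and direct limits are exact.

Let $M\in\mods\Lambda$ have minimal projective presentation $p\colon Q^1\to Q^0$, and let $P\in\proj\Lambda$. We call $\sigma=(p\ \ 0)\colon Q^1\oplus P\to Q^0$ the \emph{presentation} of the pair $(M,P)$. By definition, $\tau M$ is the kernel of $\nu p$, where $\nu$ is the Nakayama functor. Writing $D$ for the $k$-dual, the natural isomorphisms $\Hom_\Lambda(X,\nu Q^i)\simeq D\Hom_\Lambda(Q^i,X)$ give $\Hom_\Lambda(X,\tau M)\simeq DE^1_p(X)$, as in \cite[Prop.~2.4]{AIR14}. Hence
\begin{equation}\label{eq:dictionary}
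\calT_\sigma={}^\perp\tau M\cap P^\perp\qquad\text{and}\qquad\calF_\sigma=M^\perp.
\end{equation}
The pair $(M,P)$ is \emph{$\tau$-rigid} if $\Hom_\Lambda(M,\tau M)=0=\Hom_\Lambda(P,M)$, which by \eqref{eq:dictionary} means that $E^1_\sigma(M)=0$. We identify a pair with its presentation and write $\sigma=(M,P)$. Pairs need not be basic, as multiplicities do not affect the classes attached to them. The zero pair has $\calT_0=\calF_0=\mods\Lambda$.

The following standard facts are all that we need about scalar extension; compare \cite{Kas00} and \cite[Prop.~6.6]{DIJ19}.

\begin{lemma}\label{lem:basic}
Let $\sigma$ be the presentation of a pair $(M,P)$, and let $i\in\{0,1\}$.
\begin{enumerate}
\item For $Y\in\mods\Lambda_K$, we have $E^i_{\sigma_K}(Y)\simeq E^i_\sigma(Y|_\Lambda)$.
\item For $X\in\mods\Lambda$, we have $E^i_{\sigma_K}(X_K)=0$ if and only if $E^i_\sigma(X)=0$.
\item The presentation of $(M_K,P_K)$ is $\sigma_K$, and this pair is $\tau$-rigid if $(M,P)$ is.
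\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is the adjunction between extension and restriction of scalars. Part (2) follows, because $X_K|_\Lambda$ is a nonempty direct sum of copies of $X$.

For (3), let $J=\rad\Lambda$. Minimality of $p$ means that $\ker p\subseteq Q^1J$ and $\im p\subseteq Q^0J$. Scalar extension is exact, and the nilpotent ideal $J_K$ lies in $\rad\Lambda_K$. So $p_K$ is a minimal projective presentation of $M_K$. The last assertion is (2) with $X=M$ and $i=1$.
\end{proof}

\section{Hearts under base field extension}

For $\tau$-rigid pairs $\alpha$ and $\beta$, put
\[
\calH(\alpha,\beta)\coloneqq\calT_\alpha\cap\calF_\beta.
\]
We call these classes \emph{hearts}, borrowing the term used for intervals of torsion classes. To compare hearts over $\Lambda$ and over $\Lambda_K$, we need one lemma on infinite-dimensional modules.

\begin{lemma}\label{lem:union}
Let $\sigma$ be a $\tau$-rigid pair, and let $Y\in\Mod\Lambda$ satisfy $E^1_\sigma(Y)=0$. Then $Y$ is the directed union of those of its submodules which lie in $\calT_\sigma$.
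\end{lemma}
\begin{proof}
Write $\sigma\colon P^1\to P^0$ and $M=\coker\sigma$. Since $Y$ is the directed union of its finite-dimensional submodules, it suffices to enlarge any such submodule $X$ to one in $\calT_\sigma$. Let $f_1,\dots,f_n$ be a basis of $\Hom_\Lambda(P^1,X)$. As $E^1_\sigma(Y)=0$, there are maps $g_j\colon P^0\to Y$ with $g_j\sigma=f_j$. The submodule $X'\coloneqq X+\sum_j\im g_j$ is finite-dimensional, and the sequence
\[
E^1_\sigma(X)\to E^1_\sigma(X')\to E^1_\sigma(X'/X)
\]
is exact. Its first map vanishes, because $f_j=g_j\sigma$ and $g_j$ has image in $X'$. Since each $g_j\sigma$ has image in $X$, the $g_j$ induce a surjection $M^n\to X'/X$. So the last term is a quotient of $E^1_\sigma(M)^n=0$. Therefore $E^1_\sigma(X')=0$.
\end{proof}

\begin{proposition}\label{prop:hearts}
For all $\tau$-rigid pairs $\alpha,\beta,\gamma,\delta$ in $\mods\Lambda$, we have
\[
\calH(\alpha,\beta)\subseteq\calH(\gamma,\delta)
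\quad\Longleftrightarrow\quad
\calH(\alpha_K,\beta_K)\subseteq\calH(\gamma_K,\delta_K).
\]
\end{proposition}
\begin{proof}
$(\Leftarrow)$ Given $X\in\calH(\alpha,\beta)$, apply the hypothesis to $X_K$ and use Lemma~\ref{lem:basic}(2).

$(\Rightarrow)$ Let $Y\in\calH(\alpha_K,\beta_K)$. By Lemma~\ref{lem:basic}(1), the functors $E^1_\alpha$ and $E^0_\beta$ vanish on $Y|_\Lambda$. By Lemma~\ref{lem:union}, $Y|_\Lambda$ is a directed union of submodules in $\calT_\alpha$. These also lie in $\calF_\beta$, as $E^0_\beta$ is left exact. By hypothesis, $E^1_\gamma$ and $E^0_\delta$ vanish on each of them, and hence on their union $Y|_\Lambda$. Lemma~\ref{lem:basic}(1) now gives $Y\in\calH(\gamma_K,\delta_K)$.
\end{proof}

\section{The \texorpdfstring{$\tau$}{tau}-cluster morphism category}

\subsection{Background and a description by hearts}

Let $\sigma=(M,P)$ be a $\tau$-rigid pair and put $\calU_\sigma\coloneqq\Fac M\subseteq\calT_\sigma$. Then $(\calU_\sigma,\calF_\sigma)$ is a torsion pair in $\mods\Lambda$ \cite[Thm.~5.10]{AS81}. The \emph{$\tau$-perpendicular interval} of $\sigma$ is the interval $[\calU_\sigma,\calT_\sigma]$ of torsion classes, and its \emph{$\tau$-perpendicular subcategory} is
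\[
\calW_\sigma\coloneqq M^\perp\cap{}^\perp\tau M\cap P^\perp=\calH(\sigma,\sigma).
\]
Write $\sigma\leq\rho$ if $[\calU_\sigma,\calT_\sigma]\supseteq[\calU_\rho,\calT_\rho]$. We work with the same definition of $\Wfrak(\Lambda)$ as \cite{BK25}.

\begin{definition}[{\cite[Def.~3.3, Lem.~3.6]{Kai24}}]\label{def:W}
The \emph{$\tau$-cluster morphism category} $\Wfrak(\Lambda)$ is given as follows.
\begin{enumerate}
\item Its objects are the subcategories $\calW_\sigma$, or equivalently the classes of $\tau$-perpendicular intervals sharing such a subcategory.
\item Its morphisms are the symbols $f_{\sigma\rho}\colon\calW_\sigma\to\calW_\rho$ with $\sigma\leq\rho$. Two symbols $f_{\sigma\rho}$ and $f_{\sigma'\rho'}$ are identified precisely when they have the same source $\calW$, the same target, and
\begin{equation}\label{eq:identify}
[\calU_\rho\cap\calW,\ \calT_\rho\cap\calW]=[\calU_{\rho'}\cap\calW,\ \calT_{\rho'}\cap\calW]
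\end{equation}
as intervals of torsion classes of $\calW$, that is, the endpoints agree.
\item Any two composable morphisms can be written as $f_{\sigma\rho}$ and $f_{\rho\pi}$ with $\sigma\leq\rho\leq\pi$. Their composite is $f_{\sigma\pi}$, and the identities are the $f_{\sigma\sigma}$.
\end{enumerate}
\end{definition}

The next lemma expresses this definition through hearts. Related criteria appear in \cite[\S5.2, App.~A]{BK25}.

\begin{lemma}\label{lem:describe}
Let $\sigma,\rho,\sigma',\rho'$ be $\tau$-rigid pairs.
\begin{enumerate}
\item We have $\sigma\leq\rho$ if and only if $\calH(\rho,0)\subseteq\calH(\sigma,0)$ and $\calH(0,\rho)\subseteq\calH(0,\sigma)$.
\item If $\sigma\leq\rho$ and $\sigma'\leq\rho'$, then $f_{\sigma\rho}=f_{\sigma'\rho'}$ if and only if
\[
\begin{pmatrix}\calH(\sigma,\sigma)&\calH(\sigma,\rho)\\ \calH(\rho,\sigma)&\calH(\rho,\rho)\end{pmatrix}
=
\begin{pmatrix}\calH(\sigma',\sigma')&\calH(\sigma',\rho')\\ \calH(\rho',\sigma')&\calH(\rho',\rho')\end{pmatrix}.
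\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The inclusions read $\calT_\rho\subseteq\calT_\sigma$ and $\calF_\rho\subseteq\calF_\sigma$, and the second is equivalent to $\calU_\sigma\subseteq\calU_\rho$.

(2) The diagonal entries on the left are the source $\calW=\calW_\sigma$ and the target of $f_{\sigma\rho}$. By (1), the other entries are $\calH(\rho,\sigma)=\calT_\rho\cap\calW$ and $\calH(\sigma,\rho)=\calF_\rho\cap\calW$. In view of \eqref{eq:identify}, it remains to show that, given $\calW$, the classes $\calU_\rho\cap\calW$ and $\calF_\rho\cap\calW$ determine each other.

For $X\in\calW$, take the exact sequence $0\to U\to X\to F\to0$ with $U\in\calU_\rho\subseteq\calT_\sigma$ and $F\in\calF_\rho\subseteq\calF_\sigma$. The submodule $U$ of $X$ also lies in $\calF_\sigma$, and the quotient $F$ also lies in $\calT_\sigma$. So $U,F\in\calW$. Consequently, $X\in\calF_\rho$ if and only if $\Hom_\Lambda(\calU_\rho\cap\calW,X)=0$, and $X\in\calU_\rho$ if and only if $\Hom_\Lambda(X,\calF_\rho\cap\calW)=0$.
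\end{proof}

\subsection{The faithful functor}

\begin{theorem}\label{thm:main}
For every field extension $K:k$, the assignments
\[
\calW_{(M,P)}\longmapsto\calW_{(M_K,P_K)},\qquad
f_{(M,P)(N,Q)}\longmapsto f_{(M_K,P_K)(N_K,Q_K)}
\]
define a functor $\Wfrak(\Lambda)\to\Wfrak(\Lambda_K)$ which is faithful and injective on objects. In particular, a faithful group functor for $\Wfrak(\Lambda_K)$ yields one for $\Wfrak(\Lambda)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:basic}(3), scalar extension preserves $\tau$-rigid pairs, and the assignments are $\calW_\sigma\mapsto\calW_{\sigma_K}$ and $f_{\sigma\rho}\mapsto f_{\sigma_K\rho_K}$. By the formula $\calW_\sigma=\calH(\sigma,\sigma)$ and Lemma~\ref{lem:describe}, each of the statements
\[
\calW_\sigma=\calW_{\sigma'},\qquad\sigma\leq\rho,\qquad f_{\sigma\rho}=f_{\sigma'\rho'}
\]
is equivalent to a list of inclusions between hearts, and the lists have the same form over $\Lambda$ and over $\Lambda_K$. By Proposition~\ref{prop:hearts}, each statement holds if and only if it holds after scalar extension. So the assignments are well defined and injective, on objects and on morphisms. They respect composition and identities by Definition~\ref{def:W}(3). The final claim holds because faithful functors are closed under composition.
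\end{proof}

\begin{remark}
The extension enters only through Lemma~\ref{lem:basic}, whose proof is unchanged if $-\otimes_kK$ is replaced by $-\otimes_kR$ for a nonzero finite-dimensional $K$-algebra $R$. Hence there is also a faithful functor $\Wfrak(\Lambda)\to\Wfrak(\Lambda\otimes_kR)$. In \cite[\S5.3]{BK25}, the authors ask for a common generalisation of their theorem and the equivalence $\Wfrak(\Lambda)\simeq\Wfrak(\Lambda\otimes_kR)$ of Nonis \cite{Non25}, where $k=K$ is algebraically closed, $\Lambda$ is hereditary and $R$ is local and commutative. Our functor exists in both settings, but we do not reprove that equivalence.
\end{remark}

\subsection{Examples}

The first example, a standard one also used in \cite{Kas00,BK25}, shows what goes wrong with bricks in the absence of separability. The second shows that Lemma~\ref{lem:union} needs $\tau$-rigidity.

\begin{example}
Take $k=\mathbb{F}_2(t)$ and $\Lambda=K=k(\sqrt t)$, so that $\Lambda_K\simeq K[\varepsilon]/(\varepsilon^2)$. The simple $\Lambda$-module extends to $\Lambda_K$, which is not a direct sum of bricks. Both algebras are local, so each $\tau$-cluster morphism category has two objects and two nonidentity morphisms, running from the whole module category to $0$. The functor of Theorem~\ref{thm:main} is an isomorphism.
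\end{example}

\begin{example}
Let $\Lambda$ be the Kronecker algebra, whose modules are pairs of linear maps $a,b\colon X_1\to X_2$. Let $\sigma$ be the map between indecomposable projectives with $\Hom_\Lambda(\sigma,X)=a$. Its cokernel is not $\tau$-rigid. The module $Y$ with $Y_1=Y_2=k(t)$, $a=1$ and $b=t$ has $E^1_\sigma(Y)=0$. A submodule $X\in\calT_\sigma$ satisfies $tX_1\subseteq X_2=X_1$, and is therefore zero, being finite-dimensional.
\end{example}

\appendix

\section{Faithful group functors over arbitrary fields}\label{app}

We adapt Hanson's argument \cite[App.~A]{BK25}. Over a finite field, it sends a morphism to the characteristic function of a class of modules, viewed as a unit of the completed Ringel--Hall algebra, and it uses the Hall identity for chains of torsion classes \cite{Tre18}. We replace the Hall algebra by incidence matrices and count in an ultraproduct of finite fields, a device familiar from model theory \cite{Ax68,KS00}.

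Two classical results are needed. A field which is finitely generated as a ring is finite \cite[Thm.~4.19]{Eis95}. By \L o\'s's theorem \cite[Thm.~4.1.9]{CK90}, a first-order statement with parameters holds in an ultraproduct $\prod_\omega S_i$ if and only if it holds in $S_i$ for almost all $i$, that is, for a set of indices in the ultrafilter $\omega$. Our first lemma is well known.

\begin{lemma}\label{lem:embed}
Every field $k$ embeds into an ultraproduct of finite fields.
\end{lemma}
\begin{proof}
For each finite subset $i\subseteq k$, let $F_i$ be the quotient of the subring generated by $i$ by a maximal ideal. This is a finite field. The sets $\{i:a\in i\}$, for $a\in k$, have the finite intersection property, so they lie in an ultrafilter $\omega$. Sending $a$ to its residues in those $F_i$ with $a\in i$ defines a homomorphism of fields $k\to\prod_\omega F_i$.
\end{proof}

For a morphism $f=f_{\sigma\rho}$ of $\Wfrak(\Lambda)$, put $\calC_f\coloneqq\calU_\rho\cap\calW_\sigma=\calU_\rho\cap\calF_\sigma$. By \eqref{eq:identify}, this class depends only on $f$.

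\begin{lemma}\label{lem:hall}
Let $f$ and $g$ be morphisms of $\Wfrak(\Lambda)$.
\begin{enumerate}
\item Suppose that $g\circ f$ is defined, and let $X\in\mods\Lambda$. The number of submodules $A\subseteq X$ with $A\in\calC_f$ and $X/A\in\calC_g$ is $1$ if $X\in\calC_{g\circ f}$, and $0$ otherwise.
\item If $f$ and $g$ have the same source and the same target, and $\calC_f=\calC_g$, then $f=g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f=f_{\sigma\rho}$, and let $\calT\supseteq\calU_\rho$ be a torsion class. Suppose that $A\subseteq X$ satisfies $A\in\calC_f$ and $X/A\in\calT\cap\calF_\rho$. Then $A$ is the torsion submodule of $X$ for $(\calU_\rho,\calF_\rho)$, so it is unique. Moreover $X\in\calT\cap\calF_\sigma$, as this class is closed under extensions. Conversely, if $X\in\calT\cap\calF_\sigma$, then its torsion submodule satisfies both conditions.

For $g=f_{\rho\pi}$, the choice $\calT=\calU_\pi$ proves (1). The choice $\calT=\calT_\rho$ shows that $\calC_f$ and $\calW_\rho$ determine $\calT_\rho\cap\calF_\sigma=\calT_\rho\cap\calW_\sigma$. By \eqref{eq:identify}, this proves (2).
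\end{proof}

\begin{theorem}\label{thm:group}
Over any field $k$, the category $\Wfrak(\Lambda)$ has a faithful group functor.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:embed} and Theorem~\ref{thm:main}, we may assume that $k=\prod_\omega F_i$ with each $F_i$ finite. Fix a $\Lambda$-module $X$ with underlying space $k^n$. Let $L$ and $L_i$ be the sets of subspaces of $k^n$ and $F_i^n$. Describing subspaces by $n$ spanning vectors identifies $L$ with $\prod_\omega L_i$. For a morphism $f$, define a relation $R_f$ on $L$ by
\[
(A,B)\in R_f\iff A=B,\ \text{ or }A\subseteq B\text{ are submodules of }X\text{ with }B/A\in\calC_f.
\]
If $f=f_{(M,P)(N,Q)}$, then $B/A\in\calC_f$ means that some homomorphism $N^n\to B/A$ is surjective and every homomorphism $M\to B/A$ is zero. Such homomorphisms are represented by linear maps into $B$ which commute modulo $A$ with a basis of $\Lambda$. Hence $R_f$ is defined by a first-order formula in the language of fields, whose parameters are the entries of the matrices by which this basis acts on $X$, $M$ and $N$. After choosing representatives of the parameters, the same formula defines relations $R_{f,i}$ on the finite sets $L_i$. By \L o\'s's theorem, $R_f=\prod_\omega R_{f,i}$.

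Let $e_{f,i}$ be the integer matrix indexed by $L_i\times L_i$ whose $(B,A)$-entry is $1$ if $(A,B)\in R_{f,i}$, and $0$ otherwise. It is unitriangular when $L_i$ is listed by increasing dimension. So the family $(e_{f,i})_i$ defines an element $e_X(f)$ of the group $G_X\coloneqq\prod_\omega\GL_{L_i}(\mathbb{Z})$. By \L o\'s's theorem, $R_f$ determines the $R_{f,i}$ for almost all $i$, and conversely. Thus $e_X(f)$ is independent of all choices, and it determines $R_f$.

Suppose that $g\circ f$ is defined. For all $A,C\in L$, the number of $B\in L$ with $(A,B)\in R_f$ and $(B,C)\in R_g$ is $1$ if $(A,C)\in R_{g\circ f}$, and $0$ otherwise. Indeed, this is clear if $A=C$. It is Lemma~\ref{lem:hall}(1) for $C/A$ if $A\subsetneq C$ are submodules. In all other cases no such $B$ exists and $(A,C)\notin R_{g\circ f}$. The statement is first-order, so it holds in $L_i$ for almost all $i$, where it says that $e_{g,i}e_{f,i}=e_{g\circ f,i}$. Hence $e_X\colon\Wfrak(\Lambda)\to G_X$ is a functor.

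Finally, let $X$ range over all module structures on the spaces $k^n$ with $n\geq0$, and consider the functor $(e_X)_X\colon\Wfrak(\Lambda)\to\prod_XG_X$. Since $(0,X)\in R_f$ if and only if $X\in\calC_f$, the image of $f$ determines $\calC_f$. This functor is therefore faithful by Lemma~\ref{lem:hall}(2).
\end{proof}

\end{document}
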